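# A short proof of the depth and regularity theorems for powers of edge ideals of increasing weighted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hien, Li, Trung and Zhu proved that the edge ideal $I$ of an increasing weighted tree with $s$ special vertices satisfies $\operatorname{depth}S/I^t=1$ for $t\ge s+1$. They also computed $\operatorname{reg}I^t$ for strictly increasing trees. We read both theorems off one free resolution of $I^t$, assembled from Taylor complexes, without computing its differentials. We also show that the threshold $s+1$ is exact for every increasing weighted tree.

## 1. Statements and background

Let $G$ be a tree on the vertices $x_1,\dots,x_n$, $n\ge2$, with edge weights $\omega\colon E(G)\to\mathbb Z_{>0}$, and let $d$ be the largest weight. Let $K$ be a field and $S=K[x_1,\dots,x_n]$. The edge ideal of the weighted tree $G_\omega$ [PS] is
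$$I=\big((xy)^{\omega(xy)} : xy\in E(G)\big).$$

A vertex $r$ is a *root* if the weights weakly increase along every simple path ending at $r$. The tree is *increasing* if it has a root. Given a root, a vertex $v\ne r$ is *special* if the edge from $v$ to its parent has the same weight as the edge from $v$ to one of its children. Let $s=s(G_\omega)$ be the least number of special vertices, over all roots. The tree is *strictly increasing* if $s=0$.

This is the definition of special vertices in [LTZ, Definition 1.8], and the one used in the proofs of [HLTZ] (see Definition 2.8 and Lemma 2.9 there). The child need not be a leaf, despite the wording in the introduction of [HLTZ].

The following are the two main theorems of Hien, Li, Trung and Zhu.

**Theorem A** [HLTZ, Theorem 3.7]. *If $G_\omega$ is increasing, then $\operatorname{depth}S/I^t=1$ for all $t\ge s+1$. In particular, the index of depth stability satisfies $\operatorname{dstab}(I)\le s+1$.*

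**Theorem B** [HLTZ, Proposition 4.5 and Theorem 4.7]. *If $G_\omega$ is strictly increasing, then for all $t\ge1$,*
$$\operatorname{reg}I^t=2d(t-1)+\operatorname{reg}I,\qquad \operatorname{reg}I=d+1+\sum_{e\in E(G)}(\omega(e)-1).$$

### Previous work

To my knowledge, the proofs in [HLTZ] are the only ones available. For Theorem A, positivity of the depth is imported from [LTZ], and the depth function is shown to be non-increasing. Hochster's depth formula is then applied to a colon ideal $I^{s+1}:f$. Determining this ideal takes an analysis of alternating paths and a long induction on the tree with nested cases [HLTZ, Lemmas 3.2–3.5]. Theorem B is proved separately, by a double induction resting on earlier results for stars.

The exact value of $\operatorname{dstab}(I)$ is known for unweighted trees, by Trung [T]. It is also known for paths with monotone weights, where Li, Lu, Vu and Zhu [LLVZ] computed the whole depth function, quoting Theorem A for the stable range.

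### What is new

Section 2 gives one short proof of Theorems A and B together. It needs no induction on $G$ or $t$, no alternating paths, no monotonicity of depth, and no earlier result on edge ideals. It uses three textbook facts.

* **Taylor's resolution** [HH, §7.1]. For any monomials $g_1,\dots,g_k$, the module $S/(g_1,\dots,g_k)$ has a multigraded free resolution with one basis element for each $A\subseteq\{1,\dots,k\}$. This element has homological degree $|A|$ and multidegree $g_A=\operatorname{lcm}(g_i:i\in A)$. Its differential has coefficients $\pm g_A/g_{A\setminus\{i\}}$, $i\in A$. (We write multidegrees as monomials.)
* **The horseshoe lemma** [W, 2.2.8]. Given multigraded free resolutions of the successive quotients of a finite filtration of a module, the module has a multigraded free resolution whose terms are the direct sums of their terms.
* **The Auslander–Buchsbaum formula.** Here it reads $\operatorname{depth}S/I^t=n-1-\operatorname{pd}I^t$.

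Section 3, which is not needed for Theorems A and B, proves the following strengthening.

**Theorem C.** *If $G_\omega$ is increasing, then $\operatorname{depth}S/I^t\ge2$ for $1\le t\le s$. Hence $\operatorname{dstab}(I)=s+1$. For $t\ge s+1$, the last Betti number is*
$$\beta_{n-1}(S/I^t)=\binom{t-s+n-3}{n-2}.$$

### Sources of the ideas

The ordering below makes the generators of $I$ an $M$-sequence in the sense of Conca and De Negri [CD]. Lemma 1 is an elementary counterpart of their Gröbner basis for the Rees algebra. Resolving an ideal through successive colon ideals is standard [HT]. The principle that a basis element with a unique multidegree cannot cancel underlies the Scarf complex [BPS]. For $t=s+1$, the multidegree we use is $x_1\cdots x_n$ times the monomial $f$ of [HLTZ].

## 2. Proof of Theorems A and B

### Notation

Put $q=n-1$ and $[k]=\{1,\dots,k\}$. Fix a root and call it $x_n$. Number the other vertices $x_1,\dots,x_q$ by increasing weight of the edge to the parent. Break ties by putting vertices farther from the root first.

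Write $x_{p(i)}$ for the parent of $x_i$, and $w_i$ for the weight of the edge joining them. Since weights increase towards the root,
$$p(i)>i,\qquad w_1\le\dots\le w_q=d .$$
In particular $p(q)=n$. Put $w_n=d$ and
$$m_i=(x_ix_{p(i)})^{w_i}\quad(i\in[q]),\qquad L=\operatorname{lcm}(m_1,\dots,m_q)=x_1^{w_1}\cdots x_n^{w_n}.$$
Then $I=(m_1,\dots,m_q)$, and for $i<k\le q$ we have
$$x_i\nmid m_k,\qquad\text{and}\qquad x_{p(i)}\mid m_k\ \Longrightarrow\ x_{p(i)}^{w_i}\mid m_k. \tag{1}$$

For $a\in\mathbb N^q$, write $|a|=\sum a_i$ and $m^a=\prod m_i^{a_i}$. Let $e_1,\dots,e_q$ be the unit vectors.

### A resolution of $I^t$

Fix $t\ge1$. The ideal $I^t$ is generated by the $m^a$ with $|a|=t$. Order these vectors lexicographically: $b>a$ if $b_i>a_i$ at the first index where they differ.

Given such an $a$, let $j=j(a)$ be the largest index with $a_j>0$. For $i\le j$, put $u_i=\prod_{k>i}m_k^{a_k}$ and $g_i=m_i/\gcd(m_i,u_i)$. These monomials depend on $a$. By (1),
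$$g_i=\begin{cases}x_i^{w_i}&\text{if } x_{p(i)}\mid m_k\text{ for some }k>i\text{ with }a_k>0,\\ m_i&\text{otherwise.}\end{cases}\tag{2}$$
In particular, $g_j=m_j$, and $g_1,\dots,g_{j-1}$ are coprime to $m_j$.

**Lemma 1.** $\big(m^b : |b|=t,\ b>a\big):m^a=(g_1,\dots,g_{j-1})$.

*Proof.* Suppose $m^b\mid hm^a$, where $h$ is a monomial and $b>a$. Let $i$ be the first index where $a$ and $b$ differ. Then $b_i>a_i$, and $i<j$ because $|a|=|b|$. Cancelling $m_1^{a_1}\cdots m_i^{a_i}$ gives $m_i\mid hu_i$, so $g_i\mid h$.

Conversely, let $i<j$. By (1) and (2), there is $k>i$ with $a_k>0$ and $m_i\mid g_im_k$; in the second case of (2), take $k=j$. Then $b=a+e_i-e_k$ satisfies $b>a$ and $m^b\mid g_im^a$. ∎

Filter $I^t$ by adding the generators $m^a$ one at a time, in decreasing order of $a$. By Lemma 1, the successive quotients are the modules $S/(g_1,\dots,g_{j-1})$, shifted by $m^a$. Resolve each by its Taylor complex and apply the horseshoe lemma. This gives a multigraded free resolution $F$ of $I^t$, with a basis element of multidegree $m^ag_A$ for each $a$ and each $A\subseteq[j-1]$.

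Put $B=A\cup\{j\}$. By the coprimality noted above, $g_B=m_jg_A$. Thus **$F$ has a basis indexed by the pairs $(a,B)$ with $|a|=t$, $B\subseteq[q]$ and $\max B=j(a)$**, where $(a,B)$ has
$$\text{homological degree } |B|-1\qquad\text{and multidegree } m^{a-e_{j(a)}}\,g_B. \tag{3}$$
Note that $g_B$ always divides $L$.

### A basis element that cannot cancel

**Lemma 2.** *If $b,c\in\mathbb N^q$, $|b|=|c|$ and $m^c\mid m^b$, then $b=c$.*

*Proof.* Set $\lambda_n=1/(2d)$, and $\lambda_i=1/w_i-\lambda_{p(i)}$ for $i=q,\dots,1$. At each step $0<\lambda_i<1/w_i$, because $0<\lambda_{p(i)}<1/w_{p(i)}\le1/w_i$.

Give $x_i$ the positive degree $\lambda_i$. Then every $m_i$ has degree $1$, so $m^b/m^c$ has degree $0$, and $m^b=m^c$. If $i$ were the first index with $b_i\ne c_i$, then by (1) the exponents of $x_i$ in $m^b$ and $m^c$ would differ. ∎

**Lemma 3.** *Let $c\in\mathbb N^q$ satisfy $|c|=t-1$, and $c_i>0$ whenever $x_i$ is special. Then $(c+e_q,[q])$ is the only basis element of $F$ of multidegree $m^cL$. Consequently*
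$$\operatorname{Tor}^S_{q-1}(I^t,K)_{m^cL}\cong K.$$

*Proof.* For $a=c+e_q$ we have $x_i^{w_i}\mid g_i$ for all $i\le q$, and $x_n^{w_n}\mid m_q=g_q$. So $g_{[q]}=L$, and $(c+e_q,[q])$ has multidegree $m^cL$.

Now let $(a,B)$ be any basis element of this multidegree, and put $j=j(a)$. Then $m^{a-e_j}g_B=m^cL$. Since $g_B\mid L$, we get $m^c\mid m^{a-e_j}$. By Lemma 2,
$$a=c+e_j\qquad\text{and}\qquad g_B=L .$$

Suppose some $i\in[q]$ is not in $B$. As $g_B=L$, the power $x_i^{w_i}$ divides $g_k$ for some $k\in B$, and $k\ne i$. This forces $p(k)=i$, $w_k=w_i$ and $g_k=m_k$. So $x_i$ is special, and $a_i\ge c_i>0$. But $i>k$ and $x_{p(k)}\mid m_i$, so (2) gives $g_k=x_k^{w_k}$, a contradiction. Hence $B=[q]$ and $j=q$.

In multidegree $m^cL$, the complex $F\otimes_SK$ is therefore a single copy of $K$, placed in homological degree $q-1$. ∎

### The theorems

*Proof of Theorem A.* Use a root with exactly $s$ special vertices. By (3), $\operatorname{pd}I^t\le q-1$ for every $t\ge1$. If $t\ge s+1$, a vector $c$ as in Lemma 3 exists, so $\operatorname{pd}I^t=q-1=n-2$. By the Auslander–Buchsbaum formula, $\operatorname{depth}S/I^t=1$. ∎

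*Proof of Theorem B.* Use a root with no special vertices. Then, for $i\in[q]$, the power $x_i^{w_i}$ divides no $m_k$ with $k\ne i$. Hence $x_i\mid L/g_B$ for each $i\in[q]\setminus B$, and so, in the standard grading,
$$\deg g_B\le\deg L-(q-|B|).$$
Every $m_i$ has degree at most $2d$. By (3), the degree of any basis element of $F$ minus its homological degree is therefore at most
$$2d(t-1)+\deg L-(q-1).$$
This bounds $\operatorname{reg}I^t$ from above. Lemma 3 with $c=(t-1)e_q$ shows that the bound is attained. Since $\deg L=d+\sum_e\omega(e)$ and $G$ has $q$ edges, both formulas follow. ∎

## 3. The threshold is exact

*Proof of Theorem C.* We first choose a convenient root. Let $r$ be any root. The edges of weight $d$ form a subtree $T$ containing $r$. Every vertex of $T$ is a root: a simple path to it runs towards $r$ until it meets $T$, and then uses only edges of weight $d$.

Take a leaf $y$ of $T$, and use its neighbour in $T$ as the root $x_n$. In the numbering of Section 2 we may take $x_q=y$. Then $x_q$ is not special. Let $s'\ge s$ be the number of special vertices for this root, and put
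$$P_t=\{a\in\mathbb N^q:\ |a|=t,\ a_q>0,\ a_i>0\text{ whenever }x_i\text{ is special}\}.$$
We claim that
$$\beta_{q-1}(I^t)=|P_t|. \tag{4}$$

For each $a\in P_t$, Lemma 3 applies to $c=a-e_q$. The resulting multidegrees are distinct by Lemma 2. Hence $\beta_{q-1}(I^t)\ge|P_t|$.

For the reverse inequality, write $J_a=(g_1,\dots,g_{j(a)-1})$. The filtration of Section 2 and the long exact sequence of Tor give
$$\beta_{q-1}(I^t)\le\sum_{|a|=t}\beta_{q-1}(S/J_a).$$
By Taylor's resolution, each summand is at most $1$, and it is $0$ if $a_q=0$. It remains to show that the summand vanishes when $a_q>0$ but $a_i=0$ for some special $x_i$. Here $i<q$.

Let $x_k$ be the child of $x_i$ with the largest index. Since the weights are sorted and $x_i$ is special, $w_k=w_i$. The only generator after $m_k$ that involves $x_i$ is $m_i$, and $a_i=0$. So (2) gives $g_k=m_k$, which is divisible by $x_i^{w_i}$. There are two possibilities for $g_i$.

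* If $g_i=x_i^{w_i}$, then $g_i\mid g_k$.
* If $g_i=m_i$, then $x_{p(i)}\nmid m_q=(x_qx_n)^d$ by (2). So $p(i)<q$, and $g_i\mid\operatorname{lcm}(g_k,g_{p(i)})$.

In both cases $g_i$ divides the least common multiple of the other listed generators of $J_a$. The last term of the Taylor complex has rank one, and its differential then has a unit coefficient. Hence $\beta_{q-1}(S/J_a)=0$. This proves (4).

The set $P_t$ is empty for $t\le s'$. For $t\ge s'+1$ it has $\binom{t-s'+q-2}{q-1}$ elements, the number of ways to distribute $t-s'-1$ units among $q$ coordinates. By Theorem A and (4), $P_{s+1}\neq\emptyset$, so $s'=s$.

Since $\beta_{n-1}(S/I^t)=\beta_{q-1}(I^t)$, the formula for the last Betti number follows. For $t\le s$, (3) and (4) give $\operatorname{pd}I^t\le q-2$, that is, $\operatorname{depth}S/I^t\ge2$. ∎

In particular, for an increasing tree, $\operatorname{depth}S/I^t=1$ for all $t\ge1$ if and only if the tree is strictly increasing. This recovers [HLTZ, Proposition 3.8].
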